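\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\dem}{\mathsf{dem}}
\newcommand{\lib}{\mathsf{lib}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\dn}{{\downarrow}}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\Max}{Max}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\underline{\textsc{#1}}.\ }{\qed\par\medskip}

\title{Rationalization by majoritarian ballots:\\ sharp bounds for every share}
\author{Claude}
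\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quasi-choice is $s$-majoritarian if it selects from each menu exactly the items endorsed by more than a share $s$ of some family of voters. Alcantud, Cantone, Giarlotta and Watson proved that, for every $s\in[0,1)$, this property is equivalent to Chernoff's axiom. They found the worst-case number of voters for $s=0$. We determine it asymptotically for all shares. On $n$ items, and for each $s\in(0,1)$, it equals
\[
\frac{1-\Theta(1/n)}{1-s}\binom{n-1}{\lfloor (n-1)/2\rfloor},
\]
and a single choice gives the lower bound for all $s$. We also show that, for decisive choices and positive shares, the voters can always be taken to be weak orders. The worst-case number of voters then has exact order $2^n/\min\{s,1-s\}$.
\end{abstract}

\section{Introduction}\label{S:intro}

Behavior that no single preference explains can often be attributed to a group of selves. Such a model raises two questions: which behavior can it explain, and how many selves does it need? For choices from pairs, \citet{McGarvey} showed that majority voting among linear orders produces every pattern. \citet{Stearns} and \citet{ErdosMoser} then found that the worst case on $n$ items needs $\Theta(n/\log n)$ voters. For choices from arbitrary menus, \citet{KRS} use the number of rationales to judge the quality of an explanation.

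We study the model of \citet{ACGW22,ACGW23}.\footnote{The journal version says `pluralist' for `majoritarian'. Numbered references are to the 2022 version.} The observable is a quasi-choice $c$, which selects a possibly empty subset from every menu. A voter is a binary relation, and endorses the undominated items of a menu. Given a share $s\in[0,1)$, a family of $k$ voters represents $c$ if the selected items are exactly those with more than $sk$ endorsements. Extending the case $s=0$, due to \citet{AA95}, these authors answer the first question: whatever the share, a representation exists if and only if $c$ satisfies Axiom~$\alpha$ of \citet{Chernoff}.

They answer the second question for $s=0$. Let $\maj_s(c)$ be the least size of a representation with share $s$, so that $\lib(c)=\maj_0(c)$ and $\dem(c)=\maj_{1/2}(c)$ are their \textsl{liberal} and \textsl{democratic} numbers. On $n$ items, the largest liberal number is
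\[
N:=\binom{n-1}{\lfloor (n-1)/2\rfloor},
\]
and $\dem(c)\le 2\,\lib(c)$ always holds \citep[Theorem~2 and Lemma~5]{ACGW22}. The growth of the largest democratic number is left undetermined, as is that of its analogues for other shares. The next example shows the obstacle.

\begin{example}\label{E:two}
Consider two choices in which one candidate $x$ is sometimes rejected, while its $n-1$ rivals are selected whenever available.

In the first, $x$ is rejected when more than half of its rivals are present. The liberal number is $N$, yet the democratic number is at most $n$ \citep[Lemma~6]{ACGW22}. So the worst case for a liberal justification is very easy for a majority.

In the second, $x$ is rejected only when all its rivals are present. Removing any rival $y$ from the full menu must gain $x$ a vote, so for each $y$ some voter regards $y$ as the only item dominating $x$. These $n-1$ voters form a smallest liberal representation. When just one rival is absent, $n-2$ of them oppose $x$ and must be outvoted. Hence the democratic number is at least $2n-3$. Here a majority is almost twice as costly, but both numbers are small.
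\end{example}

We construct choices that behave like the second one and have almost the liberal number of the first. This gives the following results, where $n$ is large in (1) and (2).
\begin{description}
\item[\rm(1)] For every positive integer $L\le(1-49/n)N$, the largest value of $\maj_s(c)$ subject to $\lib(c)=L$ is exactly $\lfloor (L-1)/(1-s)\rfloor+1$. One choice attains it for all $s$ (\textit{Theorem~\ref{T:exact}}).
\item[\rm(2)] The largest value of $\maj_s(c)$ on $n$ items is $(1-\Theta(1/n))\,N/(1-s)$, uniformly for $2/N\le s<1$ (\textit{Theorem~\ref{T:main}}). In particular, the largest democratic number is asymptotic to $2^n\sqrt{2/(\pi n)}$.
\item[\rm(3)] The characterization by Axiom~$\alpha$ survives if $c$ is decisive, $s>0$, and all voters are required to be weak orders (\textit{Theorem~\ref{T:weak}}). The worst case then needs $\Theta(2^n/\min\{s,1-s\})$ voters (\textit{Theorem~\ref{T:weaklower}}).
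\end{description}

Statement (3) is an analogue of McGarvey's theorem for all menus. It contrasts with the share $0$, where unions of order maximizers give only the path independent choices \citep{AM81}. Voting rules that act directly on choice functions are studied by \citet{AA86}.

Our lower bounds compare the average support of an item on two families of menus. In circuit complexity this kind of averaging is known as the discriminator method \citep{HMPST}. The main work is to construct the two families, and the optimal order of the error term comes from the Tur\'an systems of \citet{Pikhurko}. The upper bound in (2) refines the chain argument of \citet{Lubell}.

Section~\ref{S:prelim} translates the problem into the language of set systems. Section~\ref{S:size} contains (1) and (2), Section~\ref{S:weak} contains (3), and Section~\ref{S:final} lists what remains open. Short proofs follow their statements, and the longer ones are in the Appendix.

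\section{Ballots, down-sets, and covers}\label{S:prelim}

Let $X$ be a set of $n\ge2$ items. A \textsl{quasi-choice} is a map $c\colon2^X\to2^X$ with $c(A)\subseteq A$ for every menu $A\subseteq X$. It is \textsl{decisive}, or a \textsl{choice}, if $c(A)\ne\es$ for all $A\neq\es$. It satisfies \textsl{Axiom~$\alpha$} if $x\in A\subseteq B$ and $x\in c(B)$ imply $x\in c(A)$.

A \textsl{voter} is any binary relation $\to$ on $X$, with loops allowed. Its \textsl{ballot} is the quasi-choice $v(A)=\{x\in A: y\not\to x\text{ for all }y\in A\}$.

\begin{definition}
Let $s\in[0,1)$. An \textsl{$s$-representation of $c$ of size $k\ge1$} is a family of ballots $v_1,\dots,v_k$, with repetitions allowed, such that for all $x\in A\subseteq X$,
\[
x\in c(A)\quad\Longleftrightarrow\quad|\{i:x\in v_i(A)\}|>sk .
\]
The least such $k$ is $\maj_s(c)$, which is infinite if there is none. We write $M_s(n)$ for the maximum of $\maj_s(c)$ over all quasi-choices on $n$ items that satisfy Axiom~$\alpha$.
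\end{definition}

A \textsl{down-set} on a set $Y$ is a family $\D\subseteq2^Y$ closed under taking subsets. We write $\Max\D$ for the family of its maximal members, and $\dn\A$ for the down-set generated by a family $\A$. Put $W_m=\binom m{\lfloor m/2\rfloor}$, so that $N=W_{n-1}$. By the theorem of \citet{Sperner}, an antichain of subsets of an $m$-set has at most $W_m$ members.

For a quasi-choice $c$ and an item $x$, let
\[
\D_x=\{A\subseteq X\setminus\{x\}:x\in c(A\cup\{x\})\}.
\]
Axiom~$\alpha$ says precisely that each $\D_x$ is a down-set on $X\setminus\{x\}$.

\begin{definition}
Let $t\ge1$ be an integer. A \textsl{$t$-cover} of a down-set $\D$ on $Y$ is a list $C_1,\dots,C_\ell$ of subsets of $Y$, with repetitions allowed, such that for all $A\subseteq Y$,
\[
A\in\D\quad\Longleftrightarrow\quad|\{i:A\subseteq C_i\}|\ge t .
\]
The sets $C_i$ are its \textsl{entries}, and $\ell\ge0$ is its \textsl{length}.
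\end{definition}

\begin{lemma}\label{L:covers}
Let $c$ satisfy Axiom~$\alpha$, let $s\in[0,1)$, and let $k\ge1$.
\begin{itemize}
\item[\rm(i)] $c$ has an $s$-representation of size $k$ if and only if every $\D_x$ has a $(\lfloor sk\rfloor+1)$-cover of length at most $k$.
\item[\rm(ii)] If every $\D_x$ has a $t_x$-cover of length $\ell_x$, where $sk\ge t_x-1$ and $(1-s)k>\ell_x-t_x$, then $\maj_s(c)\le k$.
\item[\rm(iii)] $\lib(c)=\max\{1,\max_x|\Max\D_x|\}\le N$.
\end{itemize}
\end{lemma}

\begin{pf}
(i) A voter with $x\to x$ never endorses $x$. Any other voter endorses $x$ in $A\cup\{x\}$, where $x\notin A$, exactly when $A\subseteq\{y\ne x:y\not\to x\}$. These sets form the required cover. Conversely, the arrows pointing to different items can be prescribed independently. Given a cover $C_1,\dots,C_\ell$ of $\D_x$, let the items dominating $x$ for voter $i\le\ell$ be those of $X\setminus(C_i\cup\{x\})$, and give the other $k-\ell$ voters a loop at $x$. Do this for every $x$.

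(ii) Append $\lfloor sk\rfloor+1-t_x\ge0$ copies of $X\setminus\{x\}$ to the cover of $\D_x$. The result is a $(\lfloor sk\rfloor+1)$-cover. Its length is at most $k$, because $\ell_x-t_x<(1-s)k\le k-\lfloor sk\rfloor$.

(iii) The members of $\Max\D_x$ form a $1$-cover. In any $1$-cover all entries belong to $\D_x$, so every maximal member is an entry. Now use (i) and Sperner's theorem.
\end{pf}

Part (iii) is implicit in \citet{ACGW22}. Combining it with (ii) for $t_x=1$, we get
\begin{equation}\label{Q:upper}
\maj_s(c)\ \le\ \left\lfloor\frac{\lib(c)-1}{1-s}\right\rfloor+1\ \le\ \frac N{1-s}.
\end{equation}
This amounts to their device of adding voters who endorse everything, with the number of added voters optimized. We shall see that in the worst case one can do only slightly better.

\section{The size of a majoritarian justification}\label{S:size}

\subsection{Rigid families}

A cover can be short only if some of its entries contain many maximal members of the down-set. The next condition makes such entries useless: they give at least as much support to sets outside the down-set as to its maximal members.

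\begin{definition}\label{D:rigid}
Let $|Y|=m>r\ge0$. A nonempty family $\A$ of $r$-subsets of $Y$ is \textsl{rigid} if there is a probability distribution $\nu$ on $2^Y$, vanishing on $\dn\A$, such that
\begin{equation}\label{Q:rigid}
|\A|\cdot\nu(2^C)\ \ge\ |\A\cap2^C|+1\qquad\text{for all }C\subseteq Y\text{ with }r<|C|<m .
\end{equation}
An entry $C$ of a cover of $\dn\A$ is \textsl{tight} if $C\in\A$, \textsl{intermediate} if $r<|C|<m$, and \textsl{full} if $C=Y$.
\end{definition}

\begin{example}\label{E:coatoms}
The $m$ subsets of $Y$ of size $m-1$ form a rigid family. Indeed, $\nu$ can be concentrated on $Y$, and \eqref{Q:rigid} is vacuous. This family underlies the second choice of Example~\ref{E:two}.
\end{example}

\begin{lemma}\label{L:rigid}
Let $\A$ be a rigid family with $L$ members, and let $s\in[0,1)$. Suppose that a $(\lfloor sk\rfloor+1)$-cover of $\dn\A$ has length at most $k$, with $T$ tight, $I$ intermediate and $F$ full entries. Then
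\[
T\ge L+I,\qquad sk\ge F,\qquad (1-s)k>\Big(1-\frac1L\Big)(k-I-F).
\]
In particular, $(1-s)k>L-1$.
\end{lemma}

\begin{pf}
Let $C_1,\dots,C_\ell$ be the cover, and put $f(A)=|\{i:A\subseteq C_i\}|$. We have $f\ge\lfloor sk\rfloor+1$ on $\A$, and $f\le\lfloor sk\rfloor$ on the support of $\nu$. Hence
\[
L\ \le\ \sum_{A\in\A}f(A)-L\sum_{H\subseteq Y}\nu(\{H\})f(H)
\ =\ \sum_{i=1}^\ell\Big(|\A\cap2^{C_i}|-L\,\nu(2^{C_i})\Big).
\]
In the last sum a tight entry contributes $1$, an intermediate entry at most $-1$, and a full entry $0$. Any other entry contains no member of $\A$, and contributes at most $0$. Thus $L\le T-I$.

Since $Y\notin\dn\A$, we have $F=f(Y)\le sk$. Finally, put $q=k-I-F$, so that $q\ge T\ge L$. Then
\[
skL<\sum_{A\in\A}f(A)\le(I+F)L+T\le(k-q)L+q,
\]
which gives $(1-s)k>(1-1/L)q\ge L-1$.
\end{pf}

The first choice of Example~\ref{E:two} shows that a complete middle layer of $2^Y$ is far from rigid. Our key construction makes it rigid by deleting a proportion $O(1/m)$ of its members.

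\begin{proposition}\label{P:rigid}
Let $m$ be sufficiently large, and let $r$ and $L$ be integers such that
\[
\frac m2-2\sqrt m\le r\le\frac m2,\qquad \frac9{10}\binom mr\le L\le\Big(1-\frac{45}m\Big)\binom mr .
\]
Then some family of exactly $L$ subsets of size $r$ of an $m$-set is rigid.
\end{proposition}

The proof, in the Appendix, deletes all $r$-sets that contain a `hole', and places $\nu$ on the holes. Holes of size $r-1$ take care of the sets $C$ slightly larger than $r$, and holes of size about $\sqrt m$ take care of the rest.

\subsection{Majoritarian versus liberal representations}

Rigid families exist in almost all sizes allowed by Sperner's theorem. Consequently, the first inequality in \eqref{Q:upper} is optimal for almost all values of the liberal number.

\begin{theorem}\label{T:exact}
Let $n$ be sufficiently large. For every integer $L$ with $1\le L\le(1-49/n)N$, there is a choice $c$ on $n$ items, satisfying Axiom~$\alpha$, such that
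\[
\maj_s(c)=\left\lfloor\frac{L-1}{1-s}\right\rfloor+1\qquad\text{for all }s\in[0,1).
\]
In particular, $\lib(c)=L$ and $\dem(c)=2L-1$.
\end{theorem}

\subsection{Asymptotic behavior for every share}

The range of $L$ in Theorem~\ref{T:exact} cannot be extended to $N$. The reason is that a down-set very close to the Sperner bound becomes cheaper as soon as two endorsements are required instead of one.

\begin{proposition}\label{P:two}
Fix $a\in(0,1)$. As $m\to\infty$, every down-set on an $m$-set with at least $(1-a/m)W_m$ maximal members has a $2$-cover of length at most $(a+o(1))W_m$, uniformly over all such down-sets.
\end{proposition}

Theorem~\ref{T:exact} and Proposition~\ref{P:two} are proved in the Appendix. Together they give our main result.

\begin{theorem}\label{T:main}
There is $n_0$ such that, for all $n\ge n_0$ and all $s\in[0,1)$,
\[
\Big(1-\frac{50}n\Big)\frac N{1-s}\ \le\ M_s(n)\ \le\ \frac N{1-s}.
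\]
The lower bound is witnessed by a decisive choice that does not depend on $s$. Moreover,
\[
M_s(n)\ \le\ \Big(1-\frac1{2n}\Big)\frac N{1-s}\qquad\text{whenever }s\ge\frac2N .
\]
\end{theorem}

\begin{pf}
The first upper bound is \eqref{Q:upper}. For the lower bound, apply Theorem~\ref{T:exact} with $L=\lfloor(1-49/n)N\rfloor$, and note that $L-1\ge(1-50/n)N$ for large $n$.

Now let $s\ge2/N$, and let $c$ satisfy Axiom~$\alpha$. Put $\Lambda=(1-\frac1{2n})N$ and $k=\lfloor\Lambda/(1-s)\rfloor$. Then $(1-s)k>\Lambda-1$. Also $k\ge N/2$, so $sk\ge1$. If $|\Max\D_x|\le\Lambda$, then $\D_x$ has a $1$-cover of length at most $\Lambda$. Otherwise Proposition~\ref{P:two} applies with $m=n-1$ and $a=1/2$, and gives a $2$-cover of length at most $(1/2+o(1))N\le\Lambda$. Thus Lemma~\ref{L:covers}(ii) yields $\maj_s(c)\le k$.
\end{pf}

Some restriction on $s$ is needed in the last bound. If $s<1/N$, then the $s$-representations of size at most $N$ are exactly the liberal ones, so $M_s(n)=M_0(n)=N$.

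\begin{corollary}\label{C:asymptotic}
As $n\to\infty$, uniformly in $s\in[0,1)$,
\[
M_s(n)\sim\frac{2^n}{(1-s)\sqrt{2\pi n}} .
\]
The largest finite democratic number on $n$ items is $(2-\Theta(1/n))N$.
\end{corollary}

This follows from Theorem~\ref{T:main} and Stirling's formula. \citet[Section~4]{ACGW22} also propose to measure the complexity of $c$ by choosing the share that needs the fewest voters. In the worst case this freedom saves a proportion of exact order $1/n$.

\begin{corollary}
The maximum of $\min_{s}\maj_s(c)$ over all quasi-choices on $n$ items satisfying Axiom~$\alpha$ is $(1-\Theta(1/n))N$.
\end{corollary}

\begin{pf}
The choice in Theorem~\ref{T:main} needs at least $(1-50/n)N$ voters for every share. For the upper bound take $s=2/N$, which is $o(1/n)$.
\end{pf}

\section{Rationalization by weak orders}\label{S:weak}

So far the voters could have loops and cycles. We now require them to be rational in the classical sense. A \textsl{weak order} $\succ$ is an asymmetric and negatively transitive relation, that is, a ranking of $X$ with ties.

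\begin{theorem}\label{T:weak}
For a choice $c$ on $n$ items, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $c$ satisfies Axiom~$\alpha$;
\item[\rm(ii)] $c$ has an $s$-representation by weak orders for some $s\in(0,1)$;
\item[\rm(iii)] $c$ has an $s$-representation by $k$ weak orders for every $s\in(0,1)$ and every integer $k\ge2^{n-1}/\min\{s,1-s\}$.
\end{itemize}
\end{theorem}

\begin{pf}
Clearly (iii) implies (ii). Also (ii) implies (i), since removing other items from a menu never costs an item a vote.

Assume (i). For each $S\subseteq X$, put $S_0=S$ and $S_{j+1}=S_j\setminus c(S_j)$. This sequence reaches $\es$ because $c$ is decisive. Let $\succ_S$ be the weak order whose indifference classes, from best to worst, are the nonempty sets among
\[
X\setminus S,\quad c(S_0),\quad c(S_1),\quad\dots
\]
Let $x\in A$. If $x\notin S$, then $\succ_S$ endorses $x$ in $A$. If $x\in S$, say $x\in c(S_j)$, then $\succ_S$ endorses $x$ in $A$ exactly when $A\subseteq S_j$. By Axiom~$\alpha$ this can happen only if $x\in c(A)$, and in that case it does happen for $S=A$. So the $2^n$ voters $\succ_S$ give $x$ exactly $2^{n-1}$ votes if $x\notin c(A)$, and more if $x\in c(A)$.

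Add $\lfloor sk\rfloor-2^{n-1}$ copies of $\succ_\es$, which endorses everything, and $k-\lfloor sk\rfloor-2^{n-1}$ copies of $\succ_X$, which endorses only items selected by $c$. Both numbers are nonnegative by the assumption on $k$. There are now $k$ voters. They give $x$ exactly $\lfloor sk\rfloor$ votes if $x\notin c(A)$, and more otherwise.
\end{pf}

\begin{remark}
The share must be positive. Consider the choice with $c(\{x,y\})=\{x,y\}$, $c(\{y,z\})=\{y\}$ and $c(\{x,z\})=c(\{x,y,z\})=\{x\}$, taken from \citet[Example~4]{ACGW22}. In a liberal representation, a weak order that endorses $y$ in $\{x,y\}$ must have $y\succ z$, and so it wrongly endorses $y$ in $\{x,y,z\}$. Ties are needed too, since linear orders cannot represent the choice $c(A)=A$ when $n\ge1/s$.

The construction also applies to indecisive quasi-choices. If the sequence stops at a nonempty $S_j$ with $c(S_j)=\es$, rank the items of $S_j$ last and give each of them a loop. The same proof then gives a representation by weak orders with a bottom class of unacceptable items.
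\end{remark}

The size in Theorem~\ref{T:weak}(iii) is optimal, in both $n$ and $s$, up to an absolute constant.

\begin{theorem}\label{T:weaklower}
There is $\kappa>0$ with the following property. For every sufficiently large $n$, there is a choice on $n$ items, satisfying Axiom~$\alpha$, such that for all $s\in(0,1)$ each of its $s$-representations by weak orders has size at least $\kappa\,2^n/\min\{s,1-s\}$.
\end{theorem}

The proof is in the Appendix. By Corollary~\ref{C:asymptotic}, for a fixed positive share, insisting on weak orders multiplies the worst-case number of voters by $\Theta(\sqrt n)$.

\section{Final remarks}\label{S:final}

All shares explain the same behavior, and their worst-case costs are asymptotically proportional to $1/(1-s)$. We have found the leading constant and the order of the second term, but not the exact value of $M_s(n)$. Specifically, fix $s\in(0,1)$ and write $M_s(n)=(1-\theta_n/n)N/(1-s)$. Then $1/2\le\theta_n\le50$ for large $n$. We have not optimized these bounds, and we do not know whether $\theta_n$ converges. The best constant in Theorem~\ref{T:weaklower} is also open.

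Our lower bounds use specially constructed choices. It would be interesting to know whether almost all quasi-choices satisfying Axiom~$\alpha$ have democratic number of order $2^n/\sqrt n$, in analogy with the result of \citet{KRS} on typical choice functions.

\section*{Appendix: Main Proofs}

We use the following fact. It is the case $R=2$ of Theorem~1.2 in \citet{Pikhurko}, where the constant is $9.26\ldots+o(1)$. That theorem concerns the limiting density as $m\to\infty$. It applies to every $m$ because, as noted there, the minimum density is nondecreasing in $m$.

\begin{theorem*}[\citealp{Pikhurko}]
For all sufficiently large $r$ and all $m\ge r+1$, an $m$-set has a family $\mathcal T$ of $(r-1)$-subsets such that every $(r+1)$-subset contains a member of $\mathcal T$, and
\[
|\mathcal T|\le10\binom m{r-1}\Big/\binom{r+1}2 .
\]
\end{theorem*}

\begin{pf}[Proof of Proposition~\ref{P:rigid}]
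Let $|Y|=m$. All estimates below hold for large $m$, uniformly in $r$ and $L$. For $j\le d\le m$, write
\[
p_j(d)=\binom dj\Big/\binom mj=\prod_{i=0}^{j-1}\frac{d-i}{m-i}.
\]
This is the probability that a random $j$-set lies in a given $d$-set. It is also the proportion of $d$-sets that contain a given $j$-set.

\begin{description}
\item[Step 1:] \textit{Large holes.}
Take $\mathcal T$ from Pikhurko's theorem, so that
\[
|\mathcal T|\le\frac{20}{r^2}\binom m{r-1}\le\frac{20}{r^2}\binom mr .
\]
The number of $r$-sets containing a member of $\mathcal T$ is at most
\begin{equation}\label{Q:kill1}
(m-r+1)\,\frac{20}{r^2}\binom m{r-1}=\frac{20}r\binom mr .
\end{equation}
Let $\nu_1$ be the uniform distribution on $\mathcal T$, and let $|C|=r+j$ with $1\le j\le r/400$. Every $(r+1)$-subset of $C$ contains a member of $\mathcal T$, and every $(r-1)$-subset of $C$ lies in $\binom{j+1}2$ such subsets. Hence
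\[
|\mathcal T\cap2^C|\ \ge\ \frac{\binom{r+j}{r+1}}{\binom{j+1}2}
=\frac2{(r+1)(j+1)}\binom{r+j}r\ \ge\ \frac1{2rj}\binom{r+j}r .
\]
Dividing by $|\mathcal T|$ gives $\nu_1(2^C)\ge\frac r{40j}\,p_r(|C|)$. Therefore
\begin{equation}\label{Q:near}
\nu_1(2^C)\ge10\,p_r(|C|)\qquad\text{if }r<|C|\le\tfrac{401}{400}r .
\end{equation}

\item[Step 2:] \textit{Small holes.}
Let $h=\lceil\sqrt m\,\rceil$ and $Q=\lceil1/(m\,p_h(r))\rceil$. Choose $h$-subsets $H_1,\dots,H_Q$ of $Y$ uniformly and independently. Since $p_h(r)\le2^{-h}\le1/m$, for every outcome the number of $r$-sets containing some $H_i$ is at most
\begin{equation}\label{Q:kill2}
Q\,p_h(r)\binom mr\le\frac2m\binom mr .
\end{equation}
Let $|C|=d>\frac{401}{400}r$. The number of indices $i$ with $H_i\subseteq C$ is binomial, with mean
\[
\lambda=Q\,p_h(d)\ \ge\ \frac1m\prod_{i=0}^{h-1}\frac{d-i}{r-i}\ \ge\ \frac1m\Big(\frac{401}{400}\Big)^{h}\ \ge\ m^2 .
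\]
By the standard binomial tail bound, it is below $0.9\lambda$ with probability at most $e^{-\lambda/200}$. As $2^me^{-m^2/200}<1$, we can fix an outcome in which this happens for no such $C$.

Let $\nu_2$ be the distribution of $H_i$ for a uniformly random index $i$. Then $\nu_2(2^C)\ge0.9\,p_h(d)$. If also $d\le m-1$, then
\[
\frac{p_r(d)}{p_h(d)}=\prod_{i=h}^{r-1}\frac{d-i}{m-i}\le\prod_{i=h}^{r-1}\frac{m-1-i}{m-i}=\frac{m-r}{m-h}\le0.51 .
\]
Therefore
\begin{equation}\label{Q:far}
\nu_2(2^C)\ge1.7\,p_r(|C|)\qquad\text{if }\tfrac{401}{400}r<|C|<m .
\end{equation}

\item[Step 3:] \textit{The family.}
Call the members of $\mathcal T$ and the sets $H_i$ \textsl{holes}. Since $20/r+2/m\le45/m$, the bounds \eqref{Q:kill1} and \eqref{Q:kill2} leave at least $L$ sets of size $r$ that contain no hole. Let $\A$ consist of any $L$ of them, and put $\nu=\frac14\nu_1+\frac34\nu_2$. No hole belongs to $\dn\A$, so $\nu$ vanishes on $\dn\A$.

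Let $r<|C|<m$. By \eqref{Q:near} or \eqref{Q:far}, we have $\nu(2^C)\ge\frac54p_r(|C|)$. Since $L\ge\frac9{10}\binom mr$ and $\binom{|C|}r\ge r+1\ge8$, it follows that
\[
L\,\nu(2^C)\ \ge\ \frac98\binom{|C|}r\ \ge\ \binom{|C|}r+1\ \ge\ |\A\cap2^C|+1 .
\]
\end{description}
Thus $\A$ is rigid.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T:exact}]
We first find a rigid family with exactly $L$ members on a set of at most $n-1$ elements.

In the range of $r$ allowed by Proposition~\ref{P:rigid}, consecutive coefficients $\binom mr$ have ratio $1+O(m^{-1/2})$. So, for large $m$, the intervals of sizes supplied by consecutive values of $r$ overlap. The largest of these coefficients is $W_m$, and the smallest is $(e^{-8}+o(1))W_m$ by Stirling's formula. Hence there is $m_0\ge90$ such that, for $m\ge m_0$, every integer in
\[
J_m=\big[\,W_m/4,\ (1-45/m)W_m\,\big]
\]
is the size of a rigid family on an $m$-set. Since $W_{m+1}\le2W_m$, the intervals $J_m$ and $J_{m+1}$ overlap. For large $n$, the intervals $J_{m_0},\dots,J_{n-1}$ therefore contain every integer from $W_{m_0}$ to $(1-49/n)N$. Smaller values of $L$ are supplied by Example~\ref{E:coatoms}, provided that $n>W_{m_0}$.

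Now fix $x\in X$ and a rigid family $\A$ with $L$ members on some $Y\subseteq X\setminus\{x\}$. Define
\[
c(B)=\begin{cases}
B\setminus\{x\}&\text{if }B\cap Y\notin\dn\A,\\
B&\text{otherwise.}
\end{cases}
\]
Then $c$ satisfies Axiom~$\alpha$, and it is decisive because $\es\in\dn\A$. The down-set $\D_x$ has $L$ maximal members, and every other $\D_y$ has one. So $\lib(c)=L$, and \eqref{Q:upper} gives the required upper bound on $\maj_s(c)$.

Conversely, an $s$-representation of size $k$ yields a $(\lfloor sk\rfloor+1)$-cover of $\D_x$ of length at most $k$. Intersecting its entries with $Y$, we obtain such a cover of $\dn\A$. Lemma~\ref{L:rigid} gives $k>(L-1)/(1-s)$, which is the matching lower bound.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{P:two}]
Let $\D$ be such a down-set on $Y$, and let $\A=\Max\D$. For large $m$ we have $|\A|\ge2$, so $\es\in\D$ and $Y\notin\D$. Let $\mathcal G$ be the family of minimal members of $2^Y\setminus\D$. Both $\A$ and $\mathcal G$ are antichains, so each has at most $W_m$ members.

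For $A\in\A$ and $y\in Y\setminus A$, the set $A\cup\{y\}$ lies outside $\D$. Call the pair $(A,y)$ \textsl{bad} if $A\cup\{y\}\notin\mathcal G$, and let $b(A)$ be the number of $y$ for which $(A,y)$ is bad.

\begin{description}
\item[Step 1:] \textit{Counting bad pairs.}
Order $Y$ uniformly at random, and let $S$ be the longest initial segment that belongs to $\D$. A set $A\in\A$ equals $S$ exactly when it is an initial segment. Hence
\[
\Pr(S\notin\A)=1-\sum_{A\in\A}\binom m{|A|}^{-1}\le1-\frac{|\A|}{W_m}\le\frac am .
\]
For each bad pair $(A,y)$, fix $x\in A$ with $(A\setminus\{x\})\cup\{y\}\notin\D$. Let $E(A,y)$ be the event that the ordering begins with the elements of $A\setminus\{x\}$, in any order, followed by $y$ and then by $x$. On this event, $S=A\setminus\{x\}\notin\A$. The ordering determines $S$ and the next two elements, and these determine $(A,y)$. So the events $E(A,y)$ are pairwise disjoint. Writing $j=|A|$, we have
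\[
\Pr E(A,y)=\frac{(j-1)!\,(m-j-1)!}{m!}=\frac1{(m-j)\,j\binom mj}.
\]
Moreover, $j\binom mj=m\binom{m-1}{j-1}\le mW_{m-1}=\lceil m/2\rceil W_m$. Summing over the bad pairs gives
\begin{equation}\label{Q:bad}
\sum_{A\in\A}\frac{b(A)}{m-|A|}\le\frac am\Big\lceil\frac m2\Big\rceil W_m=\Big(\frac a2+o(1)\Big)W_m .
\end{equation}
Put $\varepsilon=m^{-1/3}$. Call $A\in\A$ \textsl{exceptional} if $|A|>2m/3$ or $b(A)\ge(1-\varepsilon)(m-|A|)$. Only $o(W_m)$ subsets of $Y$ have size above $2m/3$. So, by \eqref{Q:bad}, at most $(a/2+o(1))W_m$ sets are exceptional. Every other $A\in\A$ lies in at least $\varepsilon m/3$ members of $\mathcal G$.

\item[Step 2:] \textit{The cover.}
Select each member of $\mathcal G$ independently with probability $\varepsilon$. List each selected set once. Then list twice each $A\in\A$ that lies in fewer than two selected sets.

Every member of $\D$ lies in at least two entries. Suppose that a set $B\notin\D$ lies in an entry. That entry is outside $\D$, so it belongs to $\mathcal G$, and by minimality it equals $B$. Thus $B$ lies in at most one entry, and the list is a $2$-cover.

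For a nonexceptional $A\in\A$, the number of selected sets containing $A$ is binomial with mean at least $\varepsilon^2m/3=m^{1/3}/3$. By Chebyshev's inequality, it is below $2$ with probability $O(m^{-1/3})$. The expected length of the list is therefore at most
\[
\varepsilon W_m+2\Big(\frac a2+o(1)\Big)W_m+O(m^{-1/3})W_m=(a+o(1))W_m .
\]
\end{description}
Some outcome has at most the expected length.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T:weaklower}]
We give the items rigid families on about $\sqrt n$ different layers, so that one weak order can supply tight entries for only $O(\sqrt n)$ items.

Fix $z\in X$, and put $Z=X\setminus\{z\}$, $m=n-2$ and $g=\lceil\sqrt n\,\rceil$. Assign to each $x\in Z$ an integer $r_x$ with $\lfloor m/2\rfloor-g<r_x\le\lfloor m/2\rfloor$, using each value at most $g$ times. For large $n$ we have $r_x\ge m/2-g\ge m/2-2\sqrt m$. So Proposition~\ref{P:rigid} gives a rigid family $\A_x$ of $r_x$-subsets of $Z\setminus\{x\}$, of size
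\[
L_x=\Big\lceil\frac9{10}\binom m{r_x}\Big\rceil\ge\kappa_0\frac{2^n}{\sqrt n},
\]
where $\kappa_0>0$ is an absolute constant. Define
\[
c(A)=\begin{cases}
A&\text{if }z\notin A,\\
\{z\}\cup\{x\in A\cap Z:A\setminus\{x,z\}\in\dn\A_x\}&\text{if }z\in A.
\end{cases}
\]
This is a choice, and it satisfies Axiom~$\alpha$.

Suppose that the weak orders $\succ_1,\dots,\succ_k$ form an $s$-representation of $c$. For $x\in Z$, put
\[
B_i(x)=\{y\in Z:y\not\succ_ix\},\qquad\rho_i(x)=|B_i(x)|-1 .
\]
Considering the menus that contain $x$ and $z$, we see that the sets $B_i(x)\setminus\{x\}$, for those $i$ with $z\not\succ_ix$, form a $(\lfloor sk\rfloor+1)$-cover of $\dn\A_x$. Let $T_x$, $I_x$ and $F_x$ be its numbers of tight, intermediate and full entries.

Call voter $i$ \textsl{active} if it supplies a tight entry for some item, and in that case let $x_i$ be a $\succ_i$-lowest such item. Let $K$ be the number of active voters. For each active $i$, we claim that
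\begin{equation}\label{Q:few}
\text{at most $g$ items $y\in Z$ satisfy both $y\succ_ix_i$ and $\rho_i(y)\le\lfloor m/2\rfloor$.}
\end{equation}
Indeed, if $y^*$ is a highest such item, then they all lie in $B_i(y^*)\setminus B_i(x_i)$. This set has $\rho_i(y^*)-r_{x_i}\le g$ elements.

\begin{description}
\item[Step 1:] \textit{Many voters are active.}
Suppose that voter $i$ supplies a tight entry for $y$. If $y$ is indifferent to $x_i$, then $r_y=\rho_i(y)=\rho_i(x_i)=r_{x_i}$, which holds for at most $g$ items. Otherwise $y$ is one of the items in \eqref{Q:few}. So each active voter supplies at most $2g$ tight entries, and Lemma~\ref{L:rigid} gives
\begin{equation}\label{Q:sum}
\sum_{y\in Z}(L_y+I_y)\le\sum_{y\in Z}T_y\le2gK .
\end{equation}
In particular, $K\ge\kappa_02^n/3$ for large $n$.

\item[Step 2:] \textit{A bound on $sk$.}
An active voter $i$ ranks $m-r_{x_i}\ge m/2$ items of $Z$ strictly above $x_i$. None of them is strictly below $z$, because $z\not\succ_ix_i$. By \eqref{Q:few}, all but at most $g$ of them receive an intermediate or full entry from $i$. Hence $\sum_y(I_y+F_y)\ge K(m/2-g)$. By Lemma~\ref{L:rigid} and \eqref{Q:sum},
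\[
(n-1)\,sk\ \ge\ \sum_{y\in Z}F_y\ \ge\ K\Big(\frac m2-3g\Big).
\]

\item[Step 3:] \textit{A bound on $(1-s)k$.}
If $i$ is active and $y\in B_i(x_i)$, then $\rho_i(y)\le r_{x_i}<m$, so $i$ supplies no full entry for $y$. There are $r_{x_i}+1\ge m/2-g$ such items, whence $\sum_y(k-F_y)\ge K(m/2-g)$. Since each $L_y\ge2$, Lemma~\ref{L:rigid} and \eqref{Q:sum} give
\[
(n-1)(1-s)k\ \ge\ \frac12\sum_{y\in Z}(k-I_y-F_y)\ \ge\ \frac K2\Big(\frac m2-3g\Big).
\]
\end{description}
For large $n$, the three steps yield $\min\{s,1-s\}\,k\ge K/5\ge\kappa_02^n/15$.
\end{pf}

\end{document}
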